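\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathcal O}\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\ph}{\varphi}\newcommand{\ep}{\varepsilon}\newcommand{\rb}{\bar\rho}
\newcommand{\Tl}{T_{\mathfrak l}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\nrd}{nrd}\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The generalized Fermat equation of signature $(5,p,3)$ via two Hecke operators}
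\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Darmon's large image conjecture, Pacetti and Villagra Torcomian proved that $x^5+y^p+z^3=0$ has no non-trivial primitive solution with $3\nmid z$ when $p$ is large. Their proof decomposes, by machine, spaces of Hilbert modular forms of dimension up to $2025$. We give a proof that needs no computer. It uses two auxiliary primes and matrices of size at most $8$. It also excludes fewer exponents, and it settles the case $3\nmid xyz$ unconditionally.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Darmon's program \cite{Dar} extends the proof of Fermat's Last Theorem to equations such as
\begin{equation}\label{eq}
x^5+y^p+z^3=0.
\end{equation}
We call an integer solution $(a,b,c)$ \emph{primitive} when $\gcd(a,b,c)=1$, and \emph{non-trivial} when $abc\ne0$. To rule out such a solution, one takes the following steps.
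\begin{enumerate}
\item[(I)] Attach to it a modular abelian surface $J$ with real multiplication by $K=\Q(\sqrt5)$.
\item[(II)] Show that the representation $\rb$ of $\Gal_K$ on $J[\id p]$, for $\id p\mid p$, is irreducible. It then arises from a Hilbert newform of small level.
\item[(III)] Discard all such newforms.
\end{enumerate}
The last two steps rely on the following case of \cite[Conjecture 4.1]{Dar}.

\begin{conj}\label{conj}
There is a constant $C_K$ with the following property. If $A/K$ is an abelian surface with $\End_K(A)\otimes\Q=\End_{\bar K}(A)\otimes\Q\simeq K$, and $\id p$ is a prime of $K$ above $p>C_K$, then the image of $\Gal_K$ on $A[\id p]$ contains $\mathrm{SL}_2(\F_{\id p})$.
\end{conj}

\subsection{Signature $(5,p,3)$}
Put $\mathcal P=\{2,3,5,7,11,13,19,41\}$.

\begin{main}\label{A}
Assume Conjecture \ref{conj}, and let $p>C_K$ be a prime outside $\mathcal P$. Then \eqref{eq} has no non-trivial primitive solution $(a,b,c)$ with $3\nmid c$.
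\end{main}

This is the main theorem of Pacetti and Villagra Torcomian \cite[Theorem C]{PV}, where the exponents $29,31,61,71,79,89,101,109$ are also excluded. We deduce it from an unconditional statement.

\begin{main}\label{B}
Let $p\notin\mathcal P$ be prime, and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq} with $3\nmid c$. Then either $3\mid b$ and $\rb$ is reducible, or $6\mid a$ and $\rb$ is induced from $\Q(\zeta_5)$. In particular, no primitive solution has $3\nmid abc$.
\end{main}

\subsection{The elimination step}
In \cite{PV}, Step (III) consists in computing $272$ newforms, in four spaces of dimension up to $2025$, and testing them against hypergeometric sums at $37$ auxiliary primes. Two forms without complex multiplication survive. They come from ``ghost solutions'', and are removed by a computation with $3$-adic fields of degree $12$.

We prescribe a local type instead of a level, and pass to a definite quaternion order of class number one. The whole elimination then follows from a list of nine quaternions (Table \ref{tab}), which describes the Hecke operators at $2$ and at a prime above $11$. Ghost solutions never appear. We do not revisit the results of \cite{PV} on the case $3\mid c$ or on other signatures.

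As in \cite{PV}, Step (I) is quoted from Golfieri Madriaga and Pacetti \cite{GP}. No result of \cite{PV} is used, but several ideas come from there:
\begin{itemize}
\item the genus $2$ curve, which also appears in \cite{CV};
\item the use of its Weierstrass points to separate the wild types at $3$;
\item the appeal to Catalan's equation.
\end{itemize}
Comparing traces at auxiliary primes is Mazur's method. The quaternionic approach over $\Q(\sqrt5)$ follows Demb\'el\'e \cite{Dem}, and Lemma \ref{red} is an argument of the kind used in \cite{BCDF}. It is observed in \cite{CPV} that the hypothesis of Conjecture \ref{conj} must be checked with care. We do this in Lemma \ref{end}, without changing the constant.

\subsection*{Notation}
From now on $p\notin\mathcal P$, so $p\ge17$, and $(a,b,c)$ is as in Theorem \ref{B}.
\begin{itemize}
\item $\ph=(1+\sqrt5)/2$, $\Om=\Z[\ph]$, and $\sigma\colon x\mapsto x'$ is the conjugation of $K$. We put $\id q=(\sqrt5)$ and $\id l=(3+\ph)$, a prime of norm $11$.
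\item $\theta_3$ and $\theta_5$ are the characters of $K(\sqrt{-3})/K$ and $\Q(\zeta_5)/K$.
\item $i\in\Om_3$ is the square root of $-1$ with $2i\equiv\sqrt5\pmod 9$. Modulo $3$, the powers $\ph,\ph^2,\ph^3,\ph^4$ are $-1+i,\ i,\ -1-i,\ -1$.
\item $[h,k]=2\cos2\pi(h/3+k/5)$, $\ w_k=[0,k]$, $\ \eta_k=[1,k]$, and $w=w_1=\ph-1$.
\end{itemize}

\section{A hyperelliptic realization of the motive}

Put $t=-a^5/c^3$. The motive attached to $(a,b,c)$ in \cite{GP} is cut out of Euler's curve $Y^{15}=X^2(1-X)^{-8}(1-tX)^8t^{-3}$. The function field of this curve is generated by elements $u,v$ with
\[
u^3=-\frac{X(1-tX)}{1-X},\qquad v^5=-\frac{tX(1-X)}{1-tX},\qquad u^3+u^{-3}-2=t(v^5+v^{-5}-2).
\]
In the coordinates $U=u+u^{-1}$ and $V=v+v^{-1}$, the quotient by the two inversions is
\[(U-2)(U+1)^2=t(V-2)(V^2+V-1)^2.\]
Setting $U+1=s(V^2+V-1)$ leaves a quadratic equation in $V$ with discriminant $5s^6+12s^5-10ts^3+t^2$. With $s=a^2/(cx)$, the quotient becomes
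\[
\mathcal C\colon\ y^2=f(x)=x^6+10ax^3+12cx+5a^2,\qquad \operatorname{disc}f=2^{12}3^65^5b^{2p}.
\]
Let $J$ be its Jacobian. As in \cite{TTV}, the sum of the maps $v\mapsto\zeta_5^{\pm1}v$ gives an action of $\Om$ on $J$, defined over $K$ and conjugated by $\sigma$. Fix $\id p\mid p$, and let $\rho$ be the $\id p$-adic representation of $\Gal_K$ attached to $J$. This is the descent of the motive from $\Q(\zeta_{15})$ to $K$. Twisting it by a character of $\Gal(\Q(\zeta_{15})/K)$ would not affect the next statement.

\begin{thm}[{\cite[\S\S4, 6]{GP}; see also \cite[Theorem C]{MPV}}]\label{GP}
The representation $\rho$ is modular, with cyclotomic determinant. At a prime not dividing $15$, the reduction of $J$ is purely toric if the prime divides $b$, and good otherwise. The representation $\rb$ is unramified outside $15p$ and finite at the primes above $p$.
\end{thm}

Let $t_2,t_{\id l},t_{\id l'}$ be the traces of Frobenius of $\rb$ at $(2),\id l,\id l'$.

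\begin{lemma}\label{tr}
\begin{enumerate}
\item We have $t_2=0$, $-1$ or $\pm5$, according as $a$, $c$ or $b$ is even.
\item The product $t_{\id l}t_{\id l'}$ is the reduction of $\pm144$ or of an integer in $[-44,44]$.
\item The traces $t_{\id l},t_{\id l'}$ are not both $-2$. Their squares are not both $9$, nor both $-4$ if $p=17$, nor both $-22$ if $p=37$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $b$ is even, the reduction at $2$ is toric and $t_2=\pm(4+1)$. Otherwise the model $y^2+(x^3+a)y=2ax^3+3cx+a^2$ is smooth modulo $2$. It has $5$ points over $\F_4$ if $a$ is even, and $7$ if $c$ is even. The trace of $\rho$ is rational because $\sigma$ fixes $(2)$, so it is $0$ or $-1$ respectively.

(2) The two traces are the reductions of numbers $\lambda,\lambda'$. These equal $\pm12$ if $11\mid b$. Otherwise they are conjugate elements of $\Om$ of absolute value at most $2\sqrt{11}$.

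(3) Suppose $11\nmid b$. Modulo $11$, the coefficients of $x^{21},x^{20},x^{10}$ in $f^5$ are $0$, $-c^2$ and $5c(c^3-a^5)$. So the Cartier--Manin matrix is triangular, and if $\lambda\in\Z$ then
\[\lambda\equiv-c^2\equiv5c(c^3-a^5)\pmod{11}.\]
The first congruence excludes $\lambda=-2$ and $\lambda=3$. If $\lambda=-3$, then $c\equiv\pm5$ and the right side is $1$, $4$ or $-2$, a contradiction.

The integers $\lambda+\lambda'$ and $(\lambda-\lambda')/\sqrt5$ have absolute value less than $p$. Hence $t_{\id l}=\pm t_{\id l'}$ forces $\lambda=\pm\lambda'$, with the same sign. Including the case $11\mid b$, we get
\[\lambda^2\in\{0,1,4,5,16,20,25,36,144\},\qquad\lambda\neq-2,\]
and each claim follows by inspection.
\end{proof}

\section{Local types at the potentially wild primes}

Let $E_0$ be the elliptic curve $y^2+y=x^3$, of conductor $27$. We read the stable reduction of $\mathcal C$, with its Galois action, from the roots of $f$ as in \cite{DDMM}. At an odd prime, the Swan conductor of $J$ is that of the permutation representation on the roots, and it is twice that of $\rho$.

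\begin{prop}\label{loc}
At $\id q$, the Swan conductor of $\rho$ is at most $1$, and inertia does not act unipotently in $\rb$. At $3$, one of the following holds.
\begin{enumerate}
\item[(S)] $3\mid b$, and $\rho$ is a ramified quadratic twist of the special representation.
\item[(C)] $3\mid a$, $\rho$ is tame, and the image of inertia has an element of order $5$.
\item[(P)] $3\nmid ab$, the image of inertia is cyclic of order $4$, and every eigenvalue of a Frobenius element has fourth power $81$.
\item[(W)] $3\nmid ab$, the Swan conductor is $1$, and the inertial type is $\sigma$-invariant and different from that of $E_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell\in\{3,5\}$, and normalize valuations so that $\ell$ has valuation $1$.

\emph{Suppose $\ell\mid b$.} Then $t\equiv1\pmod{\ell^p}$. After scaling $x$ by $-a^2/c$, the sextic is congruent modulo $\ell^p$ to $(x^2+x-1)^2(x^2-2x+5)$. Differences of distinct roots of this polynomial have valuation at most $1$. Since $p>12$, the roots of the two sextics can be matched up to errors of valuation at least $2$. So there is a cluster of two roots near each zero $r$ of $x^2+x-1$, and $J$ is potentially purely toric. Inertia acts on the corresponding cycle as it does on the square root of $5(r^2-2r+5)=15(2-r)$. This number has odd valuation in both $K_3$ and $K_{\id q}$. This proves (S), and the claims at $\id q$ when $5\mid b$.

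\emph{Suppose $3\mid a$.} The Newton polygon of $f$ shows a rational root and five roots of valuation $1/5$. This gives (C).

\emph{Suppose $5\mid c$.} Then $f$ is Eisenstein at $5$, so $J$ is tame, and all differences of roots have valuation $1/6$.

\emph{In the remaining cases}, $f\equiv x(x+2c)^5\pmod 5$ or $f\equiv(x^2+ax-a^2)^3\pmod3$. Let $g$ be a Hensel factor of degree $\ell$, over $\Z_5$ or $\Om_3$. Its derivative is divisible by $\ell$. The value of $\operatorname{disc}f$ then forces the derivative to have valuation exactly $1$ at each root $r$. By the Newton polygon of $g(r+X)/X$, all differences of roots of $g$ have valuation $1/(\ell-1)$. Moreover, $g$ contributes at most $\ell-(\ell-1)=1$ to the Swan conductor of $J$ over $\Q_5$ or $K_3$.

Thus, whenever $5\nmid b$, the Swan conductor of $J$ over $K_{\id q}$ is at most $2$. The reduction is potentially good, but it is not good, because $J[2]$ is ramified over $K_{\id q}$. So the image of inertia is non-trivial of order prime to $p$. This completes the proof at $\id q$.

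Finally let $\ell=3\nmid ab$. Changing signs, we may assume $a\equiv c\equiv1\pmod3$. The Tate module of $J$ is the sum of those of two conjugate elliptic curves $y^2=u\,g(x)$, with $u$ a unit. Modulo $3$ we have $f(1+i+X)\equiv X^3(X^3+i)$, and modulo $9$
\[f(1+i)\equiv-(1+i)(a+2),\qquad \tfrac{df}{dx}(1+i)\equiv-3.\]
Hence $g(1+i+X)=X^3+3\beta X^2+3kX+3e$, where $k\equiv i$ and $e^2\equiv i\,((a+2)/3)^2$ modulo $3$.

If $3\mid e$, then $g$ has a root in $K_3$. The elliptic curve then has the same Tate module as $y^2=uX(X^2+3k)$, a totally ramified quartic twist of $y^2=X^3+X$. The Frobenius of the last curve over $\F_9$ is $-3$, so (P) holds.

If $3\nmid e$, the cubic is Eisenstein and the elliptic curve has Swan conductor $1$. Its inertial type is therefore irreducible, with rational character. So the type of $\rho$ has rational character too. It is $\sigma$-invariant, because $\rho^\sigma$ is obtained from $\rho$ by conjugating the coefficients.

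The residue of $k^3/e^2$ depends only on the cubic extension of $K_3^{\rm ur}$. Indeed, multiplying a uniformizer by a unit of residue $\mu$ multiplies the residues of $k$ and $e$ by $\mu^2$ and $\mu^3$. For $g$ this invariant is $-1$. For $(X-1)^3-2$, which defines a $2$-torsion point of $E_0$, it is $1$. The field cut out by inertia on $E_0$ has degree dividing $24$, so its cubic subfields are conjugate. Hence the two types differ, and (W) holds.
\end{proof}

\section{Residual images and endomorphisms}

Since $\rb$ is odd, it is irreducible if and only if it is absolutely irreducible.

\begin{lemma}\label{red}
If $\rb$ is reducible, then $3\mid b$. Moreover, some quadratic twist of $J$ is everywhere semistable and has the trivial character in its $\id p$-torsion.
\end{lemma}

\begin{proof}
Let $\theta$ be one of the two constituents of $\rb$. They are inverse to each other on inertia at $3$ and $\id q$, so the bound on the Swan conductor makes them tame there. Their orders on inertia then divide $8$ and $4$ respectively. This excludes (C) and (W), and in the other cases $\theta^4$ is unramified outside $p$.

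By Raynaud \cite{Ray}, $\theta$ is given on $(\Om/p)^\times$ by the product of a subset of the two maps $\Om\to\bar\F_p$. If exactly one occurred, reciprocity for $\theta^4$ would give $\ph^4\equiv1$ modulo a prime above $p$. But $\ph^4-1=\sqrt5\,\ph^2$. So we may choose $\theta$ unramified at $p$, and then $\theta^4=1$.

In case (P) this gives $p\mid80$, so we are in case (S). Now $\theta^2$ is a ray class character modulo $\id q$, and it is trivial because $\ph$ generates $\F_5^\times$. On $J\otimes\theta$, inertia at $3$ and $\id q$ is unipotent modulo $\id p$. It is therefore unipotent, since its eigenvalues have order prime to $p$.
\end{proof}

\begin{lemma}\label{end}
If $3\mid a$, or if $\rb$ is reducible, then $\End_{\bar K}(J)\otimes\Q=K$.
\end{lemma}

\begin{proof}
We have $b\ne\pm1$ by Mih\u ailescu's theorem \cite{Mih}. So $J$ has a prime of potentially purely toric reduction, and its endomorphism algebra embeds in $M_2(\Q)$. If it is not $K$, it is all of $M_2(\Q)$. Then $\Gal_K$ acts on it through a finite subgroup of $K^\times/\Q^\times$. Hence the endomorphisms are defined over a field $L$ with $[L:K]\le2$, and $J$ is isogenous over $L$ to the square of an elliptic curve $E$.

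If $3\mid a$ this is impossible, as inertia on $E$ has no element of order $5$.

If $\rb$ is reducible, replace $J$ by the twist in Lemma \ref{red}. The endomorphisms of a semistable variety are defined over an extension unramified at all finite places \cite{Rib}, so we may take $L=K$. Then a curve isogenous to $E$ has a $K$-rational point of order $p$. By Kamienny's theorem for quadratic fields \cite{Kam}, $p\le13$, a contradiction.
\end{proof}

\section{Spaces of quaternionic modular forms}

Assume in this section and the next that $\rb$ is irreducible. By Theorem \ref{GP} and level lowering \cite{Fuj,Jar,Raj}, $\rb$ arises, modulo a prime $\id P$ of $\bar\Q$, from a cuspidal representation $\pi$ of $\PGL_2/K$. It has parallel weight $2$ and is unramified outside $3\id q$. Swan conductors are preserved by congruences, so those of $\pi$ are at most $1$.

We use the following standard local facts \cite{BH,KL}. Let $I$ be the pro-unipotent Iwahori subgroup of $\PGL_2$ over a local field with uniformizer $\varpi$. Fix a non-trivial additive character $\psi$ of the residue field, and define characters of $I$ by
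\[\psi_{r,s}\sm AB{\varpi C}D=\psi(rC/D+sB/A).\]
A generic irreducible representation of Swan conductor $0$ contains $\psi_{0,1}$. One of Swan conductor $1$ is \emph{simple supercuspidal}. It contains exactly those $\psi_{r,s}$ for which $rs$ equals a certain non-zero \emph{parameter}, and the parameter and the inertial type determine each other. At $3$ we take $\varpi=3$ and $\psi=\exp(2\pi\sqrt{-1}\Tr/3)$, where $\Tr$ is the trace from $\F_9$ to $\F_3$.

\subsection{An order of class number one}
Let $\zeta=(\ph+\ep)/2$ with $\ep^2=\ph-3$, so that $\zeta$ is a primitive tenth root of unity. Put
\[H=K(\ep)+K(\ep)j,\qquad j^2=-1,\quad j\ep=-\ep j,\qquad R=\Z[\zeta]+\Z[\zeta]j .\]
The algebra $H$ is totally definite and $R$ has reduced discriminant $\id q$. So $H$ splits at all finite places, and $R$ is an Eichler order of level $\id q$. Its mass is $\frac12\zeta_K(-1)\cdot6=\frac1{10}$, and $R^\times/\Om^\times=\langle\zeta,j\rangle$ has order $10$. Hence $R$ has class number one.

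Let $G=H^\times/K^\times$ and $\varrho=1+j$. The subgroups $\Gamma=\langle\zeta,j,\ep\rangle$ and $\Delta=\langle\varrho,\ep\rangle$ of $G$ are dihedral of orders $20$ and $8$, and $\Gamma$ normalizes $R$. By Jacquet--Langlands, $\pi$ occurs in the functions $\Phi$ on $G\backslash G(\mathbb A_f)$.

Write quaternions as $x+y\ep$, with $x,y\in K(j)$. At $3$ we use the splitting
\[x+y\ep\mapsto\begin{pmatrix}x_+&y_+\\(\ph-3)y_-&x_-\end{pmatrix},\]
where the subscript $\pm$ means that $j$ is replaced by $\pm i$.

\subsection{The type at $\id q$}
The group $I_{\id q}$ consists of the integral $x+y\ep$ with $x\equiv1\pmod{\id q}$, up to scalars. The map $v(x+y\ep)=y/x\in\F_5[j]$ is a homomorphism on $I_{\id q}$. For $\xi=(m,n)\in\F_5^2$ and $v(g)=v_1+v_2j$, put
\[\chi_\xi(g)=\exp\big(2\pi\sqrt{-1}\,(mv_1+nv_2)/5\big).\]
These are the characters $\psi_{r,s}$, with $rs$ a fixed non-zero multiple of $m^2+n^2$. The group $\Delta$ acts on them by $\chi_{\kappa\xi}(g)=\chi_\xi(\kappa^{-1}g\kappa)$, which gives
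\[\varrho(m,n)=(-n,m),\qquad\ep(m,n)=(m,-n).\]
The orbits are $\{0\}$ and the sets $\Omega_k=\{\xi\ne0:m^2+n^2=k\}$, for $k\in\F_5$.

Choose $\Phi\in\pi$, unramified outside $3\id q$, on which $I_{\id q}$ acts by $\chi_{\xi_0}$ with $\xi_0\in\Omega_k$. We take $k=0$ if $\pi_{\id q}$ is tame. We make two normalizations.
\begin{itemize}
\item Let $\tau\in\Gal_\Q$ fix the cube roots of unity and square the fifth roots. It carries $\Omega_k$ to $\Omega_{-k}$. Conjugating $(\pi,\id P)$, we may assume $k\in\{0,1,2\}$.
\item If $k=0$, the stabilizer of $\xi_0$ in $\Delta$ is trivial. Otherwise it is generated by an involution whose norm has odd valuation at $\id q$. As $\theta_3(\id q)=-1$, we may assume that the stabilizer fixes $\Phi$, after replacing $\pi$ by $\pi\otimes\theta_3$ if necessary.
\end{itemize}
This twist is never made when $k=0$. It preserves $a_2(\pi)$ and the parameters at $3$ and $\id q$, and it changes $a_{\id l}(\pi)$ only by a sign.

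For $h\in\PGL_2(K_3)$ and $\kappa\in\Delta$, let $\Phi(h;\kappa\xi_0)$ be the value of $\Phi$ at the adele with components $h$ at $3$, $\kappa$ at $\id q$, and $1$ elsewhere. As the class number is one, the values with $h\in\PGL_2(\Om_3)$ determine $\Phi$. For $\gamma=\kappa g\in G$, with $\kappa\in\Delta$ and $g\in I_{\id q}$, put
\[(\Phi|\gamma)(h;\xi)=\chi_\xi(g)\,\Phi(\gamma h;\kappa\xi).\]
Automorphy amounts to $\Phi|\gamma=\Phi$ for $\gamma\in\Gamma$. The Hecke operators $T_2$ and $\Tl$ are $\sum\Phi|\gamma$, summed over the $5$ and $12$ cosets $\Gamma\gamma$ that contain an element of $R$ of norm $2$ and $3+\ph$ respectively. For $T_2$, the elements $\varrho\zeta^k$ with $k$ modulo $5$ are representatives.

\subsection{Two Hecke operators}
Suppose that $I_3$ acts on $\Phi$ by $\psi_{e,e}$, with $e\in\{0,1\}$. Modulo $3$, the group $\langle\zeta,\ep\rangle$ is a non-split torus. So $\Gamma$ is transitive on $\mathbb P^1(\F_9)$, with stabilizer $\langle j\rangle$. Such forms therefore correspond bijectively to the functions
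\[F(r;\xi)=\Phi(\diag(\ph^r,1);\xi),\quad r\in\Z/8,\qquad\text{with}\quad F(r+4;-\xi)=F(r;\xi).\]

Table \ref{tab} lists elements $\gamma=\kappa g$ whose image $\sm AB{3C}D$ is upper triangular modulo $3$.

\begin{table}[ht]
\[\begin{array}{c|l|c|c|c|c|c}
&\qquad g&\kappa&v(g)&A/D&C/D&B/A\\\hline
&1&\varrho&0&\ph^2&0&0\\
T_2&1-\sqrt5j+(\ph^{-1}+\ph^2j)\ep&\varrho\ep&2-j&\ph&\ph^6&\ph^2\\
&1-\sqrt5j+(\ph^2+\ph^{-1}j)\ep&\varrho\ep&-1+2j&\ph^7&\ph^5&\ph^3\\\hline
&3+\ph^2\ep&\ep&-2&1&\ph^6&0\\
&2+\sqrt5j+\ph^2j\ep&\ep&2j&\ph^4&0&\ph^7\\
\Tl&\ph-\sqrt5\ph j+(1+j)\ep&\ep&2+2j&\ph^6&\ph^2&\ph^7\\
&\ph-\sqrt5\ph j+(1-j)\ep&\ep&2-2j&\ph^2&\ph^4&\ph^5\\
&\ph-\sqrt5j+(1-\ph^2j)\ep&1&2+2j&\ph^5&\ph^5&\ph^5\\
&\ph+\sqrt5j+(1-\ph^2j)\ep&1&2+2j&\ph^3&1&\ph^2
\end{array}\]
\caption{Hecke representatives. The last three columns are modulo $3$.}\label{tab}
\end{table}

In the second and third rows, $g/4$ is $\varrho\zeta^2\varrho^{-1}\zeta$ and $\varrho\zeta\varrho^{-1}\zeta^2$. In the last six rows, $g/2$ lies in $R$ and has norm $3+\ph$. Each row but the first yields a second element $\kappa\,jgj^{-1}$, for which $v$, $C/D$ and $B/A$ change sign.

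Two triangular elements of one coset differ by $\langle j\rangle$, so they have the same $g$. The $5$ and $12$ elements obtained are therefore full sets of representatives. A row with $A/D=\ph^s$, other than the first, contributes
\[\big[\,e\Tr(\ph^rC/D+\ph^{-r}B/A),\ mv_1+nv_2\,\big]\,F(r+s;\kappa\xi).\]
Let $h_r=\Tr(\ph^r+\ph^{-r})$, so that $h_0=1$, $h_4=-1$, and $h_r=0$ otherwise. Then
\begin{multline}\label{T2}
T_2F(r;m,n)=F(r+2;-n,m)+[eh_{r-2},2m-n]\,F(r+1;n,m)\\+[eh_{r-3},2n-m]\,F(r-1;n,m).
\end{multline}

\section{Discarding forms}

By Lemma \ref{tr}(1),
\begin{equation}\label{a2}
a_2(\pi)\equiv0,\ -1\ \text{or}\ \pm5\pmod{\id P}.
\end{equation}
In cases (S), (P) and (C), $\pi_3$ is tame. The eigenvalues of inertia on it have order dividing $8$ or $10$, so they are determined by their reductions.

\subsection{Special and principal series types}

\begin{prop}\label{SP}
Cases \textup{(S)} and \textup{(P)} do not occur.
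\end{prop}

\begin{proof}
Here $\pi_3$ is a constituent of a tame principal series. So we may take $e=0$ and $F(r;\xi)=z^rF(\xi)$, with $F(\xi)$ even. In case (P), $z^2=-1$. In case (S), $z=-1$, unless we twisted by $\theta_3$, in which case $z=1$. Formula \eqref{T2} becomes
\[T_2F(m,n)=z^2F(-n,m)+(zw_{2m-n}+z^{-1}w_{2n-m})F(n,m).\]

We also use the operator $U\Phi(h;\xi)=\sum_{y\in\F_9}\Phi\big(h\sm1003\sm10y1;\xi\big)$. Its eigenvalues on $\pi$ are eigenvalues of a Frobenius element at $3$. By Proposition \ref{loc}, they satisfy $U^2\equiv1$ or $81$ in case (S), and $U^4\equiv81$ in case (P).

To compute $U$, use invariance under $\ph+\ph^{-1}j$, which has norm $3$. At $3$ it equals $\diag(\ph^2,3)$ modulo $I_3$, and at $\id q$ it equals $\varrho^{-1}g$ with $v(g)=0$. Hence $UF(\xi)=z^2\sum_y\Phi\big(\sm10y1;\varrho\xi\big)$. Modulo $3$ we have
\[1+y\ph^{-1}\ep=\sm10y1\sm1*0{N_y},\]
where $N_y$ is the norm of the left side. Up to scalars, these nine elements are $1,\zeta^{\pm1},\zeta^{\pm2},\zeta^{\pm1}\ep,\zeta^{\pm2}\ep$, with $N_y=1,\ph^6,\ph^2,\ph^3,\ph$. As $v(\zeta)=2$, invariance under $\Gamma$ gives
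\[UF(m,n)=(z^2+w_n+w_{2n})F(-n,m)+(z^{-1}w_n+zw_{2n})F(n,m).\]

On $\Omega_1$ and $\Omega_2$ these operators are $2\times2$ matrices, and their eigenvalues satisfy the following relations.
\[\begin{array}{c|c|c|c}
&z=1&z=-1&z^2=-1\\\hline
\Omega_1&U^2=-9&T_2^2=4&U^2=-3(2\pm\sqrt{-5})\\
\Omega_2&T_2^2+2T_2=5&T_2^2-2T_2=5&U=\pm2\pm\sqrt{-5}
\end{array}\]
In the last column, $U^4-81$ is $-18(5\pm2\sqrt{-5})$ or $-8(20\pm\sqrt{-5})$, and these are units away from $30$. So every entry contradicts \eqref{a2} or the congruence for $U$.

On $\Omega_0$ with $z=-1$, the characteristic polynomial of $T_2$ is $T^2(T^2-9)$. So $a_2(\pi)=0$, which says that $F(m,-n)=(1-w_{2m+2n})F(m,n)$. Table \ref{tab} now gives
\[\Tl F(m,n)=-2F(m,-n)-2w_{2m+2n}F(m,n)=-2F(m,n).\]
The same argument applies to $\pi^\sigma$. Thus $t_{\id l}=t_{\id l'}=-2$, contrary to Lemma \ref{tr}(3).

On $\Omega_0$ with $z^2=-1$, the characteristic polynomial is $(T^2-1)(T^2-16)$, so $a_2(\pi)=-1$. The function $F(r;0)=z^r$ on the orbit $\{0\}$ is also an eigenform with $T_2=-1$. It generates a cuspidal representation with an Iwahori-fixed vector at $\id q$, which therefore also contributes to $\Omega_0$. As $-1$ is a simple eigenvalue, this representation is $\pi$. So inertia at $\id q$ is unipotent in $\rb$, contrary to Proposition \ref{loc}.
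\end{proof}

\subsection{The tame supercuspidal type}

On $\Omega_0$ and $\Omega_1$, put $\nu=1$ if $m=\pm1$, and $\nu=-1$ otherwise. Up to sign, multiplication by $\nu$ is the twist by $\theta_5\circ\nrd$. It anticommutes with $T_2$.

\begin{prop}\label{Cu}
In case \textup{(C)}, $a$ is even and $\rb$ is induced from $\Q(\zeta_5)$.
\end{prop}

\begin{proof}
Now $\pi_3$ contains a cuspidal representation $V$ of $\PGL_2(\F_9)$, of dimension $8$. Its character is $-1$ on non-trivial unipotent elements, $0$ on regular split elements, and $\pm2$ on the class of non-split involutions. Its restriction to $\langle\zeta,\ep\rangle$ is the sum of all characters except an inverse pair of order $5$ or $10$.

We may regard $\Phi$ as a function $F\colon\Omega_k\to V$ that is equivariant under $\langle j,\ep\rangle$, with $F(m,n)$ in the $\chi_\xi(\zeta)$-eigenspace $V_m$ of $\zeta$. The dimensions $d_m=\dim V_m$ satisfy $d_0=2$ and $\{d_1,d_2\}=\{1,2\}$. If $P_m$ is the projector onto $V_m$, the representatives $\varrho\zeta^k$ give
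\[T_2F(\xi)=5P_m\varrho^{-1}F(\varrho\xi),\qquad T_2^2F(\xi)=25P_m\varrho^{-1}P_{-n}\varrho\,F(\xi).\]
The element $\zeta^k\varrho^{-1}\zeta^l\varrho$ has reduced trace $\frac12\trd(\zeta^k)\trd(\zeta^l)$. For $5\nmid k$, it is therefore split modulo $3$ if $l\equiv\pm k$, and unipotent if $l\equiv\pm2k$. Hence
\[\operatorname{trace}(25P_m\varrho^{-1}P_{-n}\varrho)=5d_m+5d_n-8-w_mw_{2n}-w_{2m}w_n .\]
This equals $4$, $\ 5d_1+4$ and $10d_1-6$ on $\Omega_0$, $\Omega_1$ and $\Omega_2$.

On $\Omega_0$ the space of forms is $V_1\oplus V_2$, and $T_2$ exchanges the summands. Its characteristic polynomial is $T(T^2-4)$.

On $\Omega_1$ the space is $V_1^{\ep}\oplus V_0^{j\ep}$, and $T_2$ again exchanges the summands. The first has dimension at most $1$. All the $j\ep\zeta^k$ are non-split involutions, so $j\ep$ has trace $\pm2$ on $V_0$, and the second summand is $0$ or $V_0$. Thus the characteristic polynomial divides $T(T^2-9)$ or $T(T^2-14)$.

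On $\Omega_2$ the space is $V_1$, and $T_2=5P_1\varrho\ep$. For $5\nmid k$, the element $\zeta^k\varrho\ep$ has $\trd^2/\nrd\equiv\ph$ or $\ph^3$, so it is split. As $\varrho\ep$ is a non-split involution, $T_2$ has trace $\pm2$. Its characteristic polynomial is $T\mp2$ or $T^2\mp2T-5$.

By \eqref{a2}, we must have $a_2(\pi)=0$, so $a$ is even. The kernel of $T_2$ is a line, and $\nu$ preserves it. Therefore $\pi\simeq\pi\otimes\theta_5$.
\end{proof}

\subsection{The wild type}

\begin{lemma}\label{par}
In case \textup{(W)}, the parameter of $\pi_3$ is $1$.
\end{lemma}

\begin{proof}
The inertial types of $\pi_3$ and $\rho$ are congruent and have images of order prime to $p$, so they agree. Since $\sigma$ cubes the parameter, Proposition \ref{loc} shows that the parameters of $\pi$ and $E_0/K$ are $1$ and $-1$ in some order.

Suppose that $E_0$ had parameter $1$. It is unramified at $\id q$, so $a_2(E_0/K)=-4$ would be an eigenvalue of \eqref{T2} for $e=1$ and $\xi=0$. But that $4\times4$ matrix has characteristic polynomial $(T^2-T-11)(T^2+T-3)$.
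\end{proof}

\begin{prop}\label{Wi}
Case \textup{(W)} does not occur.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to size $8$.}
By Lemma \ref{par} we may take $e=1$. Table \ref{tab} shows that the involution $\iota F(r;m,n)=F(5-r;n,m)$ commutes with $T_2$ and $\Tl$: it exchanges rows $2$ and $3$, rows $4$ and $5$, and rows $8$ and $9$.

Define $\nu=(-1)^rmn$ on $\Omega_2$, where $m,n=\pm1$. On all three orbits, $\nu$ anticommutes with $\iota$ and $T_2$, and commutes with $\Tl$ up to sign. So we may assume $\iota F=F$, with eigenvalues $\pm a_2(\pi)$ and $\pm a_{\id l}(\pi)$. Then $F$ is determined by $X(\xi)=F(2;\xi)$ and $Y(\xi)=F(4;\xi)$. With $s=2m+2n$, Table \ref{tab} gives
\begin{align*}
T_2X(m,n)&=\eta_{2m-n}X(m,n)+w_{2n-m}Y(m,n)+Y(-n,m),\\
T_2Y(m,n)&=w_{2n-m}X(m,n)+X(n,-m)+w_{2m-n}Y(-m,-n),\\
\Tl X(m,n)&=\eta_{2m}X(m,-n)+\eta_{-2n}X(-m,n)+w_sX(-n,-m)\\
&\qquad+\eta_{2m-2n}Y(m,-n)+w_sY(-m,n)+\eta_{-s}Y(-n,-m),\\
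\Tl Y(m,n)&=\eta_sX(m,-n)+w_{2m-2n}X(-m,n)+\eta_sX(-n,-m)\\
&\qquad+w_{2m}Y(m,-n)+\eta_{2n}Y(-m,n)+\eta_{-s}Y(n,m).
\end{align*}

So $T_2$ acts by an $8\times8$ matrix on each $\varrho$-orbit. On the orbit of $\xi$, a rational structure is formed by the vectors $(X,Y)(\varrho^k\xi)=(\tau^kx,\tau^ky)$ with $x,y\in\Q(\zeta_{15})^+$. On these,
\[T_2(x,y)=(\eta_\alpha x+w_\beta y+\tau y,\ \ w_\beta x+\tau^{-1}x+w_\alpha\tau^2y),\qquad(\alpha,\beta)=(2m-n,\,2n-m).\]
We compute in the basis $1,w,\delta,w\delta$, where $\delta=\eta_4-\eta_1$. The rules are
\[w^2=1-w,\quad\delta^2=9+3w,\quad\tau w=-1-w,\quad\tau\delta=w\delta,\quad\eta_1=-\tfrac12(w+\delta),\quad\tau\eta_k=\eta_{2k}.\]
Put $Q=(T+1)(T-3)(T^2-T-3)(T^2+3T-3)$. The characteristic polynomials of $T_2$ on the four $\varrho$-orbits are as follows.
\[\begin{array}{c|c|c|l}
&\xi&(\alpha,\beta)&\\\hline
\Omega_0&(2,-1)&(0,1)&Q\cdot(T+2)^2\\
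\Omega_0&(-1,2)&(1,0)&Q\cdot(T^2-T-11)\\
\Omega_1&(0,-1)&(1,3)&T^8-T^7-17T^6+17T^5+78T^4-69T^3-90T^2+87T-18\\
\Omega_2&(1,1)&(1,1)&T^8-T^7-17T^6+12T^5+78T^4-39T^3-100T^2+37T+2
\end{array}\]
By \eqref{a2}, the $T_2$-eigenvalue of $F$ is congruent to some $t_0\in\{0,\pm1,\pm5\}$.

\emph{Step 2: the orbit $\Omega_0$.}
Evaluate each irreducible factor at these five numbers. Since $p\notin\mathcal P$, only the three cases below remain. For each one we give a basis of the kernel of the factor on the orbit of $(2,-1)$. The last column is obtained by applying the formulas for $\Tl$ twice to this basis.
\[\begin{array}{c|c|c|c|c}
\text{factor}&t_0&p&\text{basis }(x,y)&\Tl^2\\\hline
T+1&-1&\text{any}&(\delta,0)&9\\
T^2-T-3&5&17&(3+w,0),\ (0,3+w)&16-4T_2\\
T^2+3T-3&5&37&(w\delta,0),\ (0,(2-w)\delta)&8-6T_2
\end{array}\]
In particular, $\Tl$ maps each kernel isomorphically onto the corresponding kernel on the other $\varrho$-orbit, so the same relations hold there. Thus $t_{\id l}^2=9$, $-4$ or $-22$ respectively. The same argument for $\pi^\sigma$ gives the same value for $t_{\id l'}^2$. This contradicts Lemma \ref{tr}(3).

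\emph{Step 3: the orbits $\Omega_1$ and $\Omega_2$.}
The values of the two polynomials at $0,1,-1,5,-5$ are
\begin{align*}
\Omega_1&:\quad-18,\quad-11,\quad-80,\quad2^2\cdot7\cdot11\cdot449,\quad2^7\cdot3\cdot13\cdot41,\\
\Omega_2&:\quad2,\quad-27,\quad-45,\quad3^2\cdot7\cdot1999,\quad3^3\cdot13\cdot617.
\end{align*}
So $p\in\{449,617,1999\}$. In each case $p$ divides $\det(T_2-t_0)$ exactly once, so the kernel of $T_2-t_0$ modulo $\id P$ is a line. Substitution shows that this line is spanned by the vector $(x,y)$ below, that $x$ is a unit modulo $p$, and that $\Tl X(\xi)\equiv\mu x\pmod p$.
{\small\[\begin{array}{c|c|c|c|c|c|c}
p&\xi&t_0&x&y&\mu&\mu\mu'\\\hline
449&(0,-1)&5&208+92w-(19+58w)\delta&29-120w+(2+9w)\delta&230+w&136\\
617&(1,1)&-5&62-172w-(176-29w)\delta&-219-201w-(11-3w)\delta&150-66w&279\\
1999&(1,1)&5&-188+62w-(183-19w)\delta&295-336w+(9-7w)\delta&1004-333w&75
\end{array}\]}
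Hence $t_{\id l}\equiv\pm\mu$.

Since $\sigma(\sqrt5)=-\sqrt5$, the parameter of $\pi^\sigma$ at $\id q$ is the negative of that of $\pi$. So $\pi^\sigma$ belongs to $\Omega_{-k}$, where the matrices are the $\tau$-conjugates of those above. This gives $t_{\id l'}\equiv\pm\mu'$. Thus $t_{\id l}t_{\id l'}$ is $\pm136$, $\pm279$ or $\pm75$ modulo $p$, contrary to Lemma \ref{tr}(2).
\end{proof}

\section{The equation $x^5+y^p+z^3=0$}

\begin{proof}[Proof of Theorem \ref{B}]
If $\rb$ is reducible, then $3\mid b$ by Lemma \ref{red}. Otherwise Propositions \ref{SP} and \ref{Wi} leave only case (C) of Proposition \ref{loc}. There $3\mid a$, and Proposition \ref{Cu} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In both alternatives of Theorem \ref{B}, Lemma \ref{end} shows that $J$ satisfies the hypothesis of Conjecture \ref{conj}. As $p>C_K$, the image of $\rb$ contains $\mathrm{SL}_2(\F_{\id p})$. So $\rb$ is neither reducible nor induced from a quadratic extension, a contradiction.
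\end{proof}

\end{document}
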